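\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\SR}{\operatorname{SR}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\Lo}{\mathcal{L}_{\omega_1\omega}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}

\begin{document}

\title{The Optimal Bound on Scott Spectral Gaps for Linear Orderings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every satisfiable $\Pi_\alpha$ sentence of $\Lo$ extending the theory of linear orderings has a model with a $\Pi_{\alpha+2}$ Scott sentence, and so of Scott rank at most $\alpha+1$. The previous bound on the rank, due to Gonzalez and Harrison-Trainor, was $\alpha+3$. We also supply lower bounds at the levels just above limit ordinals, where none was known to match. Together with earlier examples, this shows that $\alpha+1$ is optimal for every countable $\alpha\geq4$. For $\alpha=1,2,3$ the optimal bounds are $1,1,2$.
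\end{abstract}

\maketitle

\section{Introduction}

Suppose that we are handed a description of a class of countable linear orders and asked for a member that is as simple as possible. How simple a member can we be sure to find? This paper gives the exact answer when descriptions are sentences of the infinitary logic $\Lo$ and simplicity is measured by Scott rank.

Formulas of $\Lo$ are classified as $\Sigma_\alpha$ or $\Pi_\alpha$ by counting alternations of quantifiers, with countable disjunctions counted as existential and countable conjunctions as universal. Scott \cite{Sco65} proved that each countable structure $M$ is the only countable model of some sentence, its \emph{Scott sentence}. Following Montalb\'an \cite{Mon15}, the \emph{Scott rank} $\SR(M)$ is the least $\alpha\geq1$ for which $M$ has a $\Pi_{\alpha+1}$ Scott sentence. The \emph{Scott spectrum} of a sentence is the set of Scott ranks of its countable models.

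For arbitrary structures, the complexity of a sentence does not control where its spectrum begins. Harrison-Trainor \cite{HT18} found satisfiable $\Pi_2$ sentences whose spectra begin as high as one likes. Gonzalez and Harrison-Trainor \cite{GHT} discovered that linear orders are different, so that the following ordinal is countable.

\begin{definition}
For $1\leq\alpha<\omega_1$, let $\rho(\alpha)$ be the least ordinal such that every satisfiable $\Pi_\alpha$ sentence of linear orders has a model of Scott rank at most $\rho(\alpha)$.
\end{definition}

\begin{theorem}[Gonzalez and Harrison-Trainor \cite{GHT}; Gonzalez, Harrison-Trainor, and Ho \cite{GHTH} for the lower bound at limits]\label{thm:old}
For all $\alpha$ we have $\rho(\alpha)\leq\alpha+3$. If $\alpha$ is a limit ordinal, or $\alpha=\lambda+n$ where $\lambda$ is zero or a limit and $4\leq n<\omega$, then $\rho(\alpha)\geq\alpha+1$.
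\end{theorem}

They left open the following question.

\begin{question}[\cite{GHT}]\label{q}
What is the value of $\rho(\alpha)$?
\end{question}

Since then, Harrison-Trainor and Kim \cite{HTK} have obtained the bound $\alpha+2$ for trees, and Gonzalez, Harrison-Trainor, and Montalb\'an \cite{GHTM} have shown that there is no bound for Boolean algebras. For linear orders the bound recorded in \cite{GHTM} is still $\alpha+3$. Our main theorem lowers it by two.

\begin{theorem}\label{thm:main}
Let $2\leq\alpha<\omega_1$. Every satisfiable $\Pi_\alpha$ sentence of linear orders has a countable model in which the automorphism orbit of each tuple is $\Pi_\alpha$-definable. This model has a $\Pi_{\alpha+2}$ Scott sentence, and so has Scott rank at most $\alpha+1$.
\end{theorem}

We also treat the levels at which Theorem~\ref{thm:old} gives no lower bound. The result is a complete answer to Question~\ref{q}.

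\begin{theorem}\label{thm:exact}
We have $\rho(1)=\rho(2)=1$, $\rho(3)=2$, and $\rho(\alpha)=\alpha+1$ for all countable $\alpha\geq4$.
\end{theorem}

The proof in \cite{GHT} is a Henkin construction whose conditions lie one level above the given sentence. At that level one can vary disjoint intervals independently. Intervals are then either told apart or shown to be isomorphic, and overlapping intervals are handled by a periodicity theorem of Lindenbaum and Tarski \cite[Theorem 1.44]{Tar56}. We keep the idea that an interval which cannot be told apart from its neighbor must repeat periodically. For successor $\alpha$, however, we use conditions lying \emph{below} the sentence, in the style of Robinson's finite forcing (see \cite{Kei73}). Intervals are no longer independent. What replaces independence is an argument in the finished model: if the tuples of an interval are imitated next to that interval, then their types are isolated.

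For limit $\alpha$ this argument gives only the bound $\alpha+2$, and we need a different construction. We choose a family of $\alpha$-types of points that never obstruct amalgamation, and build a homogeneous model from them.

Gaps higher in the spectrum shrink as well. The next statement appears in \cite{GHT} with $\beta+5$ in place of $\beta+2$.

\begin{corollary}\label{cor:gaps}
Let $T$ be a $\Pi_\alpha$ sentence of linear orders, and let $\beta\geq\alpha$. If $T$ has a model of Scott rank at least $\beta$, then it has a model $M$ with $\beta\leq\SR(M)\leq\beta+2$.
\end{corollary}

Section~\ref{sec:bf} recalls the back-and-forth relations and sets up the Henkin argument used throughout. Section~\ref{sec:lo} contains two lemmas on intervals. Theorem~\ref{thm:main} is proved for successor ordinals in Section~\ref{sec:succ}, along with Corollary~\ref{cor:gaps}, and for limit ordinals in Section~\ref{sec:lim}. Section~\ref{sec:lower} gives the remaining examples and proves Theorem~\ref{thm:exact}.

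\section{Back-and-forth relations and chains}\label{sec:bf}

All orders are countable linear orders, possibly empty, and all ordinals are countable. We write $(X,\bar a)\leq_0(Y,\bar b)$ if $\bar a$ and $\bar b$ are ordered in the same way. For $\xi>0$, we write $(X,\bar a)\leq_\xi(Y,\bar b)$ if for all $\eta<\xi$ and $\bar d\in Y$ there is $\bar c\in X$ with $(Y,\bar b\bar d)\leq_\eta(X,\bar a\bar c)$. The relation $\equiv_\xi$ means that $\leq_\xi$ holds in both directions.

We use the following standard facts freely; see \cite{AK00,MBook}. The relation $\leq_\xi$ is transitive, passes to subtuples, and implies $\equiv_\eta$ for $\eta<\xi$. For limit $\lambda$, both $\leq_\lambda$ and $\equiv_\lambda$ equal the intersection of the $\equiv_\eta$ for $\eta<\lambda$. For fixed $(X,\bar a)$, the conditions $(X,\bar a)\leq_\xi(Y,\bar b)$ and $(X,\bar a)\equiv_\xi(Y,\bar b)$ on $(Y,\bar b)$ are expressible in $\Lo$. By Karp's theorem, $(X,\bar a)\leq_\xi(Y,\bar b)$ if and only if every $\Pi_\xi$ formula true of $\bar a$ is true of $\bar b$.

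\begin{theorem}[Montalb\'an \cite{Mon15}]\label{thm:robust}
For $\xi\geq1$ and countable $M$, the following are equivalent.
\begin{enumerate}
\item $\SR(M)\leq\xi$.
\item Every automorphism orbit of $M$ is $\Sigma_\xi$-definable.
\item For each $\bar a\in M$ there are $\bar b\in M$ and $\eta<\xi$ such that $\bar a\bar b\leq_\eta\bar a'\bar b'$ implies $\bar a\leq_\xi\bar a'$ for all $\bar a',\bar b'\in M$.
\end{enumerate}
\end{theorem}

Call $M$ \emph{$\alpha$-homogeneous} if, whenever $\bar a\leq_\alpha\bar b$ in $M$, some automorphism takes $\bar a$ to $\bar b$. In such a structure, each of the countably many tuples outside the orbit of $\bar a$ fails some $\Pi_\alpha$ formula true of $\bar a$. The conjunction of these formulas defines the orbit, and so $\SR(M)\leq\alpha+1$. To prove Theorem~\ref{thm:main} it is therefore enough to find $\alpha$-homogeneous models.

All of our models come from the following form of the Henkin construction.

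\begin{definition}
A \emph{chain} is a sequence $(N_s,\Delta_s,\xi_s)_{s\in\omega}$. Here $\Delta_0\subseteq\Delta_1\subseteq\cdots$ are finite sets of \emph{names}, the names in $\Delta_s$ denote distinct points of the order $N_s$, the ordinals $\xi_s$ are nondecreasing, and
\[ (N_s,\Delta_s)\leq_{\xi_s}(N_{s+1},\Delta_s). \]
The \emph{limit} of the chain is the set $\bigcup_s\Delta_s$, ordered as the names are ordered in the $N_s$. The chain is \emph{fair} if for all $s$, all $\bar b\in N_s$, and all $\eta$ with $\eta+1<\xi_s$, there are $t\geq s$ and $\bar d\in\Delta_t$ with $(N_s,\Delta_s,\bar b)\leq_\eta(N_t,\Delta_s,\bar d)$.
\end{definition}

Fairness consists of countably many requirements. Each can be met at any stage $t\geq s$ just by naming more points of $N_t$, because $(N_t,\Delta_s)\leq_{\eta+1}(N_s,\Delta_s)$.

\begin{lemma}\label{lem:chain}
If $M$ is the limit of a fair chain, then $(N_s,\Delta_s)\leq_{\xi_s}(M,\Delta_s)$ for all $s$.
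\end{lemma}

\begin{proof}
We show by induction on $\xi$ that $(N_s,\Delta_s)\leq_\xi(M,\Delta_s)$ whenever $\xi\leq\xi_s$. This is clear for $\xi=0$. Let $\eta<\xi\leq\xi_s$ and $\bar d\in M$, and take $t\geq s$ with $\bar d\in\Delta_t$.

First, $(M,\Delta_t)\leq_\eta(N_t,\Delta_t)$. Indeed, given $\zeta<\eta$ and $\bar b\in N_t$, fairness and the induction hypothesis give $t'$ and $\bar e$ with
\[ (N_t,\Delta_t,\bar b)\leq_\zeta(N_{t'},\Delta_t,\bar e)\leq_\zeta(M,\Delta_t,\bar e). \]
Second, as $(N_s,\Delta_s)\leq_\xi(N_t,\Delta_s)$, there is $\bar c\in N_s$ with $(N_t,\Delta_s,\bar d)\leq_\eta(N_s,\Delta_s,\bar c)$. Combining the two, $(M,\Delta_s,\bar d)\leq_\eta(N_s,\Delta_s,\bar c)$.
\end{proof}

\section{Linear orders and their intervals}\label{sec:lo}

Intervals are open, and their endpoints may be $\pm\infty$. We write $XY$ for $X+1+Y$, and $B^k$ for $BB\cdots B$ with $k$ factors. Thus $(a,c)=(a,b)(b,c)$ whenever $a<b<c$. The usual product of orders is always written with a dot. The first lemma is standard (see \cite[Chapter 15]{AK00}), and we often use it without mention.

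\begin{lemma}\label{lem:sum}\
\begin{enumerate}
\item If $(X_i,\bar a_i)\leq_\xi(Y_i,\bar b_i)$ for each $i$ in an order $I$, and all but finitely many of the tuples are empty, then $(\sum_iX_i,\bar a)\leq_\xi(\sum_iY_i,\bar b)$, where $\bar a$ and $\bar b$ collect these tuples.
\item If $\bar a$ and $\bar b$ are ordered in the same way, then $(X,\bar a)\leq_\xi(Y,\bar b)$ if and only if each interval cut out by $\bar a$ is $\leq_\xi$ the corresponding interval cut out by $\bar b$.
\item If $X\leq_\xi Y$, then $Z\cdot X\leq_\xi Z\cdot Y$.
\end{enumerate}
\end{lemma}

The second lemma is needed only for limit levels. It can be viewed as a back-and-forth analogue of Lindenbaum's Cantor--Bernstein theorem for linear orders.

\begin{lemma}\label{lem:cross}
Let $u'\leq u<v\leq v'$ in some order. If $X\leq_\xi(u,v)$ and $X\leq_\xi(u',v')$, then $X\leq_\xi(u',v)$ and $X\leq_\xi(u,v')$.
\end{lemma}

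\begin{proof}
We use induction on $\xi$. By symmetry it suffices to treat $(u',v)$, and we may assume $u'<u$ and $v<v'$. Let $\eta<\xi$ and $u'=t_0<t_1<\dots<t_k=v$. Adding a point if necessary, assume that $u=t_j$. The two hypotheses give sequences
\[ -\infty=x_0<\dots<x_k<\infty\qquad\text{and}\qquad-\infty=x'_j<\dots<x'_k=\infty \]
in $X$ with $(t_i,t_{i+1})\leq_\eta(x_i,x_{i+1})$ for $i<k$, and $(t_i,t_{i+1})\leq_\eta(x'_i,x'_{i+1})$ for $j\leq i<k$. Let $i\geq j$ be least with $x_{i+1}\leq x'_{i+1}$. Then $x'_i\leq x_i<x_{i+1}\leq x'_{i+1}$, so by induction $(t_i,t_{i+1})\leq_\eta(x_i,x'_{i+1})$. Hence $x_0,\dots,x_i,x'_{i+1},\dots,x'_k$ is the required response to $t_0,\dots,t_k$.
\end{proof}

\section{The Main Theorem at Successor Ordinals}\label{sec:succ}

Fix $\beta\geq1$, a $\Pi_{\beta+1}$ sentence $T$ of linear orders, and a countable $L\models T$. If $L$ is finite then it is already the model we want, so assume that it is infinite. We define generic orders, verify that they are $(\beta+1)$-homogeneous, and then construct one satisfying $T$.

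\subsection{Generic Orders}

For $\gamma<\beta$ and $\bar a,\bar w\in L$, there is a formula which holds of a tuple $\bar b$ in an order $N$ exactly when
\[ (L,\bar a\bar w)\leq_\gamma(N,\bar b\bar e)\quad\text{for some }\bar e\in N. \]
Call these countably many formulas \emph{basic}. They are closed under existential quantification, and each determines how its variables are ordered. If $\bar b\leq_\beta\bar b'$, then every basic formula true of $\bar b'$ is true of $\bar b$.

Write $\bar b\approx\bar b'$ if the two tuples satisfy the same basic formulas. Say that a pair $x,x'$ of distinct points is \emph{atomic} if, for every tuple $\bar y$ lying strictly between them, there is a basic formula $\pi$ such that $\pi(x,x',\bar y)$ holds and
\[ \pi(x,x',\bar z)\ \Longrightarrow\ xx'\bar z\approx xx'\bar y\qquad\text{for all }\bar z. \]
We then say that $\pi$ \emph{isolates} $\bar y$. Both $\approx$ and atomicity are expressible in $\Lo$.

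Let $\Phi$ be any countable set of formulas which contains the atomic formulas, the basic formulas, and the formulas for $\approx$ and atomicity, and which is closed under subformulas, finite Boolean combinations, quantification, and substitution of variables.

\begin{definition}
An order $M$ is \emph{generic} if, whenever $\varphi\in\Phi$ and $M\models\varphi(\bar a)$, there is a basic formula $\pi$ true of $\bar a$ such that $M\models\forall\bar x\,(\pi(\bar x)\to\varphi(\bar x))$.
\end{definition}

Since $\Phi$ is closed under negation, the following holds in a generic order.
\begin{equation}\label{eq:types}
\text{If $\bar a\leq_\beta\bar b$ or $\bar a\approx\bar b$, then $\bar a$ and $\bar b$ satisfy the same formulas of $\Phi$.}
\end{equation}
In particular, $\bar a\leq_\beta\bar b$ implies $\bar a\approx\bar b$.

\subsection{Verification}

Let $M$ be generic. The first lemma is the familiar uniqueness argument for atomic models.

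\begin{lemma}\label{lem:atomic}
If $x,x'$ is atomic and $xx'\approx ww'$, then the interval between $x$ and $x'$ is isomorphic to the interval between $w$ and $w'$.
\end{lemma}

\begin{proof}
By \eqref{eq:types}, the pair $w,w'$ is also atomic. Consider all pairs of tuples $\bar y,\bar z$ from the two intervals with $xx'\bar y\approx ww'\bar z$. We show that they form a back-and-forth system.

Given $y^*$ between $x$ and $x'$, let $\pi$ isolate $\bar yy^*$. Since $\exists t\,\pi(x,x',\bar y,t)$ holds, there is $z^*$ with $\pi(w,w',\bar z,z^*)$. If $\theta$ is a basic or negated basic formula true of $xx'\bar yy^*$, then $x,x'$ satisfy
\[ \forall\bar t\,\big(\pi(x,x',\bar t)\to\theta(x,x',\bar t)\big). \]
This formula is in $\Phi$, so $w,w'$ satisfy it too. Thus $xx'\bar yy^*\approx ww'\bar zz^*$. The other direction is symmetric.
\end{proof}

The next lemma is the heart of the argument.

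\begin{lemma}\label{lem:key}
If $x\neq x'$ and $x\leq_{\beta+1}x'$ in $M$, then the pair $x,x'$ is atomic.
\end{lemma}

\begin{proof}
By symmetry assume $x<x'$. Let $\bar y$ lie in $(x,x')$. Since $x\leq_{\beta+1}x'$, there are $x^-$ and $\bar y^-$ with $x'x\bar y\leq_\beta xx^-\bar y^-$. So $\bar y^-$ lies in $(x^-,x)$, and
\[ x^-x\bar y^-\approx xx'\bar y. \]
This statement is a formula of $\Phi$ about the tuple $x^-\bar y^-xx'\bar y$. By genericity it is implied in $M$ by a basic formula $\pi$ true of that tuple. Say that $\pi$ is given by $\gamma$ and $\bar a\bar w\in L$. Let $\pi'$ be the basic formula obtained from $\pi$ by existentially quantifying the variables for $x^-$ and $\bar y^-$. We claim that $\pi'$ isolates $\bar y$.

Suppose that $\pi'(x,x',\bar z)$ holds. We have two tuples of $M$ which are $\geq_\gamma(L,\bar a\bar w)$, one witnessing $\pi(x^-,\bar y^-,x,x',\bar y)$ and the other witnessing $\pi'(x,x',\bar z)$. They have $x$ and $x'$ in the same coordinates. Form a third tuple by taking the entries of the second inside $(x,x')$ and the entries of the first elsewhere. By Lemma~\ref{lem:sum}(2), this tuple is also $\geq_\gamma(L,\bar a\bar w)$. Since $x^-$ and $\bar y^-$ lie outside $(x,x')$, it witnesses $\pi(x^-,\bar y^-,x,x',\bar z)$. Therefore
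\[ xx'\bar z\approx x^-x\bar y^-\approx xx'\bar y.\qedhere \]
\end{proof}

\begin{proposition}\label{prop:verify}
Every generic order is $(\beta+1)$-homogeneous.
\end{proposition}

\begin{proof}
By induction on the length of tuples, it is enough to show that if $\bar cx\leq_{\beta+1}\bar cx'$ and $x\neq x'$, then some automorphism fixes $\bar c$ and takes $x$ to $x'$. Note that no entry of $\bar c$ equals $x$ or $x'$ or lies between them.

Put $x_0=x$ and $x_1=x'$. There is $x_{-1}$ with $\bar cx_1x_0\leq_\beta\bar cx_0x_{-1}$, and hence $\bar cx_{-1}x_0\approx\bar cx_0x_1$. Consider the following two formulas of $\Phi$ in the variables $s,t$:
\[ \exists t'\ (\bar cst\approx\bar ctt'),\qquad\qquad\exists s'\ (\bar cs's\approx\bar cst). \]
The first holds of $x_{-1},x_0$ and the second holds of $x_0,x_1$. By \eqref{eq:types}, both hold of every pair $s,t$ with $\bar cst\approx\bar cxx'$. So we can extend in both directions to a strictly monotone sequence $(x_k)_{k\in\Z}$ with $\bar cx_kx_{k+1}\approx\bar cxx'$ for all $k$.

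By Lemmas~\ref{lem:key} and~\ref{lem:atomic}, the intervals between consecutive terms are all isomorphic. Hence $x_k\mapsto x_{k+1}$ extends to an automorphism of the convex hull of the sequence. This hull contains no entry of $\bar c$, and we extend by the identity outside it.
\end{proof}

\subsection{Construction}

\begin{proposition}\label{prop:construct}
There is a generic order $M$ with $M\models T$ and $M\leq_\beta L$.
\end{proposition}

\begin{proof}
A \emph{condition} is a pair $(f,\gamma)$, where $f$ is a finite partial injection from $\omega$ to $L$ and $\gamma<\beta$. A condition $(g,\gamma')$ \emph{extends} $(f,\gamma)$ if $\gamma'\geq\gamma$, $\dom g\supseteq\dom f$, and $(L,f\bar d)\leq_\gamma(L,g\bar d)$, where $\bar d$ lists $\dom f$. In particular, one may always raise $\gamma$ and add points to $f$.

Define forcing for sentences $\varphi(\bar d)$, with $\varphi\in\Phi$ and $\bar d\in\omega$, by the usual recursion, taking $\neg$, $\bigvee$, and $\exists$ as primitive. The condition $p=(f,\gamma)$ forces $i<j$ if $f(i)<f(j)$, and forces $i=j$ if $i=j$. It forces a disjunction or an existential sentence if it forces some disjunct or instance. It forces $\neg\varphi$ if no extension of $p$ forces $\varphi$. Forcing persists under extension and is invariant under permutations of $\omega$.

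Write $T$ as $\bigwedge_i\forall\bar x\bigvee_j\exists\bar y\,\theta_{ij}$, where $\theta_{ij}$ is $\Pi_{\gamma_{ij}}$ and $\gamma_{ij}<\beta$. We build conditions $p_s=(f_s,\gamma_s)$, each extending the last. They form a chain with $N_s=L$, $\Delta_s=\dom f_s$, and $\xi_s=\gamma_s$. We make this chain fair, put every natural number into some $\Delta_s$, and meet the following countably many requirements.
\begin{enumerate}
\item Each sentence $\varphi(\bar d)$, or its negation, is forced by some $p_s$.
\item For each $i$ and $\bar d$ there are $s,j,\bar e$ with $L\models\theta_{ij}(f_s\bar d,f_s\bar e)$ and $\gamma_s\geq\gamma_{ij}$.
\item For each $\bar b\in L$ and $\gamma<\beta$ there is $s$ with $\bar b$ in the range of $f_s$ and $\gamma_s\geq\gamma$.
\item For each $\bar a\in L$, $\bar e\in\omega$, and $\gamma<\beta$, there is $s$ with $\bar e\in\Delta_s$ and $\gamma_s\geq\gamma$ such that the following holds. If $\gamma>0$ and $(L,\bar a)\not\leq_\gamma(L,f_s\bar e)$, then there are $\eta<\gamma$ and $\bar d\in\Delta_s$ for which no $\bar b$ satisfies $(L,f_s\bar e,f_s\bar d)\leq_\eta(L,\bar a\bar b)$.
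\end{enumerate}
Requirement (1) can be met by the definition of forcing a negation. The others can be met at any stage by adding points and raising the ordinal.

Let $M$ be the limit. By (1) and induction on formulas, $M\models\varphi(\bar d)$ if and only if some $p_s$ forces $\varphi(\bar d)$. By Lemma~\ref{lem:chain},
\begin{equation}\label{eq:truth}
(L,f_s\bar d)\leq_{\gamma_s}(M,\bar d)\qquad\text{for }\bar d\in\Delta_s.
\end{equation}
With (2) this gives $M\models T$, and with (3) it gives $M\leq_\beta L$. With (4) it gives the following converse:
\begin{equation}\label{eq:converse}
\text{if }(L,\bar a)\leq_\gamma(M,\bar e),\text{ then }(L,\bar a)\leq_\gamma(L,f_s\bar e)\text{ for some $s$ with }\gamma_s\geq\gamma.
\end{equation}
Indeed, take $s$ from (4). The case $\gamma=0$ is clear. If $\gamma>0$ and the conclusion fails, then for the $\eta$ and $\bar d$ of (4) there is $\bar b$ with $(L,f_s\bar e,f_s\bar d)\leq_\eta(M,\bar e\bar d)\leq_\eta(L,\bar a\bar b)$, a contradiction.

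Finally, suppose that $\varphi\in\Phi$ and $M\models\varphi(\bar c)$. Take $p=(f,\gamma)$ in the sequence which forces $\varphi(\bar c)$ and has $\bar c\in\dom f$. Let $\bar w$ list $\dom f$, and let $\pi$ be the basic formula given by $f\bar c$, $f\bar w$, and $\gamma$. By \eqref{eq:truth}, $\pi(\bar c)$ holds. Suppose that $\pi(\bar d)$ holds with witness $\bar e$. Some permutation of $\omega$ takes $\bar c\bar w$ to $\bar d\bar e$. It takes $p$ to a condition which forces $\varphi(\bar d)$, and by \eqref{eq:converse} some $p_s$ extends that condition. So $M\models\varphi(\bar d)$, and $M$ is generic.
\end{proof}

Propositions~\ref{prop:verify} and~\ref{prop:construct} prove Theorem~\ref{thm:main} for $\alpha=\beta+1$.

\begin{proof}[Proof of Corollary~\ref{cor:gaps}]
Let $L\models T$ have Scott rank at least $\beta$. If $L$ is finite, take $M=L$. Otherwise, regard $T$ as a $\Pi_{\beta+1}$ sentence and take $M$ from Proposition~\ref{prop:construct}, so that $\SR(M)\leq\beta+2$. If $\SR(M)<\beta$, then $M$ has a $\Pi_\beta$ Scott sentence. This sentence holds in $L$ because $M\leq_\beta L$. So $L\cong M$, a contradiction.
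\end{proof}

\section{The Main Theorem at Limit Ordinals}\label{sec:lim}

Fix a limit ordinal $\lambda$. The next theorem completes the proof of Theorem~\ref{thm:main}, since $\equiv_\lambda$ preserves $\Pi_\lambda$ sentences.

\begin{theorem}\label{thm:limit}
For every countable linear order $L$ there is a $\lambda$-homogeneous $M\equiv_\lambda L$.
\end{theorem}

Choose ordinals $\lambda_n$ cofinal in $\lambda$ with $\lambda_{n+1}\geq\lambda_n+2$. Write $\sim_n$ for $\equiv_{\lambda_n}$ and $\sim$ for $\equiv_\lambda$. If $(X,\bar a)\sim_{n+1}(Y,\bar b)$, then for each $\bar c\in X$ there is $\bar d\in Y$ with $(X,\bar a\bar c)\sim_n(Y,\bar b\bar d)$. We call this \emph{matching $\bar c$ at level $n$}. The endpoints $\pm\infty$ are always matched with themselves. We also use the mirror image of each lemma below.

\subsection{Limits and Absorption}

A sequence of orders is \emph{Cauchy} if, for each $n$, it is eventually constant up to $\sim_n$. The first lemma is a version of \cite[Lemma XII.6]{MBook}.

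\begin{lemma}\label{lem:cauchy}
Every Cauchy sequence $(X_m)$ has a limit, that is, an order $X$ such that for each $n$ we have $X\sim_nX_m$ for all large $m$.
\end{lemma}

\begin{proof}
Pass to a subsequence with $X_s\sim_{s+1}X_{s+1}$. Build a fair chain with $N_s=X_s$ and $\xi_s=\lambda_s$, moving the names from $X_s$ to $X_{s+1}$ by matching. Its limit $X$ satisfies $X_s\leq_{\lambda_s}X$ for all $s$.
\end{proof}

The next lemma takes over the role that the Lindenbaum--Tarski theorem plays in \cite{GHT}.

\begin{lemma}\label{lem:absorb}
Suppose that $UJ\sim_{n+2}UJB$. Then either $J\sim_nJB$, or there are $k\geq1$ and an order $D$ with $B^k\sim_nDJ$ and $U\sim_nUJD$.
\end{lemma}

\begin{proof}
Let $V=UJ$ and $\xi=\lambda_{n+1}+1$, so that $VB\leq_{\xi+1}V$. Build a fair chain with $N_s=VB^s$ and $\xi_s=\xi$. To pass from $VB^s$ to $(VB)B^s$, move the names in $V$ into $VB$ using $VB\leq_{\xi+1}V$, and leave the other names in place. Then make sure that the new separating point has a name, $w_{s+1}$.

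The limit $W$ contains points $\infty=w_0>w_1>w_2>\cdots$ with $(-\infty,w_s)\sim_{n+1}V$ and $(w_{s+1},w_s)\sim_{n+1}B$ for all $s$. In particular $W\sim_{n+1}UJ$. So there is $u\in W$ with $(-\infty,u)\sim_nU$ and $(u,\infty)\sim_nJ$.

If $u<w_s$ for all $s$, then $J$ is $\sim_n$ to an order $J^*$ of the form $Z+(1+B)\cdot\omega^*$. Since $J^*B\cong J^*$, we get $JB\sim_nJ$. Otherwise $w_k<u$ for some $k$, and $D=(w_k,u)$ is as required.
\end{proof}

\subsection{Splittings and Coherent Types}

A \emph{splitting} of an order $J$ is a pair $\sigma=(A,C)$ with $AC\sim J$. We identify splittings whose coordinates are $\sim$-equivalent. A point $z\in(u,v)$ is an \emph{$n$-copy} of $\sigma$ in $(u,v)$ if $(u,z)\sim_nA$ and $(z,v)\sim_nC$. It is an \emph{exact copy} if this holds for all $n$. A splitting of $J$ has $n$-copies in $J$ for every $n$, but need not have an exact copy.

Two splittings are \emph{compatible} if some order contains exact copies of both. A point $y\in(u,v)$ determines the splitting $((u,y),(y,v))$ of $(u,v)$, and in this sense we speak of $\sigma$ being compatible with $y$. This happens exactly when $y$ is an exact copy of $\sigma$, or there is an order $B$ with
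\begin{equation}\label{eq:compat}
\big[\,AB\sim(u,y)\text{ and }B(y,v)\sim C\,\big]\quad\text{or}\quad\big[\,(u,y)B\sim A\text{ and }BC\sim(y,v)\,\big].
\end{equation}

If $(u,v)$ is an interval of $N$, the \emph{type} of a splitting $(A,C)$ of $(u,v)$ is the splitting $((-\infty,u)A,\ C(v,\infty))$ of $N$. Here a factor is omitted if the corresponding endpoint is infinite. The \emph{type} of a point $y\in N$ is $((-\infty,y),(y,\infty))$.

\begin{definition}\label{def:key}\
\begin{enumerate}
\item Types $e$ and $e'$ are \emph{coherent} if, in every interval of every order, each splitting of type $e$ is compatible with each splitting of type $e'$.
\item An order $N$ is \emph{$e$-saturated} if, for every splitting $\tau$ of type $e$ of an interval of $N$ and every $k$, that interval contains a $k$-copy of $\tau$ which has type $e$.
\item An order $B$ is an \emph{$n$-period} of $\sigma=(A,C)$ if $AB\sim_nA$ and $BC\sim_nC$. The splitting $\sigma$ is \emph{$n$-narrow} if no $n$-period of $\sigma$ is $\sim_n$ to an order of the form $DA$ or $CD$.
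\end{enumerate}
\end{definition}

When checking coherence we may assume that the second splitting comes from a point, by replacing the interval with a $\sim$-equivalent one. The interval between two $n$-copies of $\sigma$ is an $n$-period, and powers of $n$-periods are $n$-periods. An $n$-narrow splitting is $m$-narrow for all $m\geq n$.

\subsection{Verification of Coherence}

We first describe how compatibility can fail.

\begin{lemma}\label{lem:fail}
Let $\sigma=(A,C)$ be a splitting of $J$ which is not compatible with the point $y\in J$. Then:
\begin{enumerate}
\item for every $n$, there are $n$-copies of $\sigma$ in $J$ on both sides of $y$;
\item $\sigma$ is $n$-narrow for some $n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Y_n$ be the set of $n$-copies of $\sigma$ in $J$. These sets are nonempty and decreasing, and $y\notin Y_n$ for large $n$. There cannot be points $z_n\in Y_n$ to the right of $y$ such that the sequence $(y,z_n)$ is Cauchy, since its limit $B$ would satisfy \eqref{eq:compat}.

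(1) If this fails, then by symmetry we may assume that some $Y_r$ lies entirely to the right of $y$. We show that $(y,z)\sim_n(y,z')$ whenever $n>r$ and $z<z'$ are in $Y_{n+2}$. This yields a Cauchy sequence of the forbidden kind.

Let $B=(z,z')$. We have $(-\infty,y)(y,z)\sim_{n+2}(-\infty,y)(y,z)B$. So if $(y,z)\not\sim_n(y,z')$, then Lemma~\ref{lem:absorb} gives $k$ and $D$ with $B^k\sim_nD(y,z)$ and $(-\infty,y)\sim_nAD$. By matching, there is $t<y$ with $(-\infty,t)\sim_{n-1}A$ and $(t,y)\sim_{n-1}D$. Then
\[ (t,\infty)\sim_{n-1}D(y,z)C\sim_{n-1}B^kC\sim_{n-1}C. \]
So $t\in Y_{n-1}\subseteq Y_r$, a contradiction.

(2) If this fails, then by symmetry we may assume that for each $n$ there is an $(n+1)$-period $B\sim_{n+1}DA$. By (1), choose $z\in Y_{n+1}$ with $z>y$. Since $(z,\infty)\sim_{n+1}BC\sim_{n+1}DAC$, there are $z<t_n<z_n$ with
\[ (z,t_n)\sim_nD,\qquad(t_n,z_n)\sim_nA,\qquad(z_n,\infty)\sim_nC. \]
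Then $(-\infty,z_n)\sim_nAB\sim_nA$, so $z_n\in Y_n$.

Now suppose that $i,j\geq n$ and $z_i<z_j$. Then $(z_i,z_j)$ is an $n$-period and $(t_i,z_i)\sim_nA$, so $(t_i,z_j)\sim_n(t_i,z_i)$. As $y<t_i$, we get $(y,z_j)\sim_n(y,z_i)$. Thus $(y,z_n)$ is Cauchy, a contradiction.
\end{proof}

\begin{lemma}\label{lem:self}
Every type is coherent with itself.
\end{lemma}

\begin{proof}
Suppose that $y\in(u,v)$ and the splitting $\sigma=(A,C)$ of $(u,v)$ have the same type but are not compatible. Given $n$, Lemma~\ref{lem:fail} provides $(n+2)$-copies $z<y<z'$ of $\sigma$ in $(u,v)$. Since $y$ and $\sigma$ have the same type, $(-\infty,z)\sim_{n+2}(-\infty,y)$. Matching $u$ gives $u'$ with $(u',y)\sim_{n+1}(u,z)\sim_{n+1}A$.

If $u'\leq u$, apply Lemma~\ref{lem:cross} to $(u,z)\subseteq(u',y)$. If $u'>u$, apply it to $(u',y)\subseteq(u,z')$. In either case $A\leq_{\lambda_{n+1}}(u,y)$, and so $(u,y)\sim_nA$. Symmetrically, $(y,v)\sim_nC$. As $n$ was arbitrary, $y$ is an exact copy of $\sigma$, a contradiction.
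\end{proof}

Copies of a narrow splitting are rigid in two ways.

\begin{lemma}\label{lem:narrow}
Let $\sigma=(A,C)$ be $n$-narrow, and work in any order $N$.
\begin{enumerate}
\item Suppose that $z$ and $z'$ are $n$-copies of $\sigma$ in $(u,v)$, that $m\geq n$, and that $(N,z)\sim_{m+2}(N,z')$. Then $(u,z)\sim_m(u,z')$ and $(z,v)\sim_m(z',v)$.
\item Suppose that $z<y<z'$, where $z$ and $z'$ are $(n+2)$-copies of $\sigma$ in $(u^*,v^*)$. If $u<y<v$, $(u,y)\sim_n(u^*,y)$, and $(y,v)\sim_n(y,v^*)$, then $z$ and $z'$ are $n$-copies of $\sigma$ in $(u,v)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first prove the following claim. Suppose that $u<z<z'$, that $B=(z,z')$ is an $n$-period, that $(u,z')\sim_nA$, and that $(N,z)\sim_{m+2}(N,z')$ with $m\geq n$. Then $(u,z)\sim_m(u,z')$.

This is clear if $u=-\infty$. Otherwise, if it fails, Lemma~\ref{lem:absorb} with $U=(-\infty,u)$ gives $B^k\sim_mD(u,z)$. Then $B^{k+1}\sim_nD(u,z')\sim_nDA$, contradicting narrowness. This proves the claim, and (1) follows from the claim and its mirror image.

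In (2), $B=(z,z')$ is an $n$-period, $(N,z)\sim_{n+2}(N,z')$, and $(u,z')\sim_n(u^*,z')\sim_nA$. If $z\leq u$, then $B^2$ has the form $D(u,z')$, contradicting narrowness. So $u<z$, and the claim gives $(u,z)\sim_n(u,z')\sim_nA$. Symmetrically, $z'<v$ and $(z',v)\sim_n(z,v)\sim_nC$.
\end{proof}

We can now produce new types coherent with a given one.

\begin{lemma}\label{lem:satcoh}
If $N$ is $e$-saturated, then the type of every $y\in N$ is coherent with $e$.
\end{lemma}

\begin{proof}
Suppose not. Then there are $(N',y')\sim(N,y)$, an interval $(u',v')$ of $N'$ containing $y'$, and a splitting $\sigma=(A,C)$ of $(u',v')$ of type $e$ which is not compatible with $y'$. By Lemma~\ref{lem:fail}, fix $n$ such that $\sigma$ is $n$-narrow. Choose $u,v$ with
\[ (N,u,y,v)\sim_{n+2}(N',u',y',v'). \]
We move $\sigma$ to $(u,v)$, use saturation there, and move the result back.

For each $m\geq n+4$, take $(m+1)$-copies of $\sigma$ in $(u',v')$ on both sides of $y'$. Match them, along with $u'$ and $v'$, into $(N,y)$ at level $m$. We obtain $u^*<z_m<y<z'_m<v^*$, where $z_m$ and $z'_m$ are $m$-copies of $\sigma$ in $(u^*,v^*)$ and $m$-copies of $e$ in $N$. By Lemma~\ref{lem:narrow}(2), applied with $n+2$ in place of $n$, they are $(n+2)$-copies of $\sigma$ in $(u,v)$.

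By Lemma~\ref{lem:narrow}(1), the sequences $(u,z_m)$ and $(z_m,v)$ are Cauchy. Their limits form a splitting of $(u,v)$ which has type $e$ and agrees with $\sigma$ up to $\sim_{n+2}$. By saturation, $(u,v)$ contains an $(n+2)$-copy $z$ of $\sigma$ which has type $e$. By Lemma~\ref{lem:self}, $z\neq y$. By symmetry assume $z<y$, and let $B=(z,y)$.

Now let $m\geq n$. Match $u,z,z'_{n+4},v$ into $(N',y')$ at level $m+2$, obtaining $u^*<t<y'<t'<v^*$. The points $t$ and $t'$ are $(n+2)$-copies of $\sigma$ in $(u^*,v^*)$. By Lemma~\ref{lem:narrow}(2), $t$ is an $n$-copy of $\sigma$ in $(u',v')$. It is also an $(m+2)$-copy of $e$ in $N'$. Comparing $t$ with an $(m+2)$-copy of $\sigma$ in $(u',v')$, Lemma~\ref{lem:narrow}(1) shows that $t$ is an $m$-copy of $\sigma$ in $(u',v')$.

Since $(t,y')\sim_mB$, we get $AB\sim_m(u',y')$ and $B(y',v')\sim_mC$. This holds for all $m\geq n$, with the same $B$. By \eqref{eq:compat}, $\sigma$ is compatible with $y'$, a contradiction.
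\end{proof}

\subsection{Construction}

\begin{lemma}\label{lem:amalg}
Let $\sigma$ be a splitting of type $e$ of an interval $(u,v)$ of $N$. Let $F\subseteq N$ be a finite set of points whose types are coherent with $e$. Then there is $(N^*,F,u,v)\sim(N,F,u,v)$ in which $(u,v)$ contains an exact copy of $\sigma$.
\end{lemma}

\begin{proof}
We show by induction on $|F\cap(u,v)|$ that it suffices to replace at most one of the intervals cut out by $F\cup\{u,v\}$ with a $\sim$-equivalent order. Let $\sigma=(A,C)$. If $F\cap(u,v)$ is empty, replace $(u,v)$ with $AC$.

Otherwise pick $y\in F\cap(u,v)$, which is compatible with $\sigma$. If $y$ is an exact copy of $\sigma$, we are done. If not, take $B$ from \eqref{eq:compat}, say with $AB\sim(u,y)$ and $B(y,v)\sim C$. Then $(A,B)$ is a splitting of $(u,y)$ of type $e$, and any exact copy of it is an exact copy of $\sigma$ in $(u,v)$. Apply the induction hypothesis to $(u,y)$.
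\end{proof}

Call a finite set of points \emph{good} if their types are pairwise coherent.

\begin{lemma}\label{lem:sat}
Let $F\subseteq N_0$ be good, and let $\mathcal E$ be the set of types of its points. There is $(N,F)\sim(N_0,F)$ which is $e$-saturated for every $e\in\mathcal E$.
\end{lemma}

\begin{proof}
We build a fair chain with ordinals $\xi_s<\lambda$ cofinal in $\lambda$, together with increasing sets $F_s\subseteq\Delta_s$ of \emph{frozen} names. Start with $F_0=\Delta_0=F$. We allow only steps in which the frozen names have types in $\mathcal E$ and $(N_s,F_s)\sim(N_{s+1},F_s)$. By Lemma~\ref{lem:chain}, the limit $N$ will satisfy $(N,F_s)\sim(N_s,F_s)$ for all $s$.

Devote one stage to each tuple $(u,z,v,e,k)$, where $u<z<v$ are names (or $u,v$ are infinite), $e\in\mathcal E$, and $k\in\omega$. At this stage $s$, ask whether there is an allowed step after which some frozen name $z^*$ has type $e$ and
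\[ (N_{s+1},u,z^*,v)\sim_k(N_{s+1},u,z,v). \]
If so, take such a step and choose $\xi_{s+1}>\lambda_k$. The displayed relation then holds in $N$ too.

To check saturation, let $\tau$ be a splitting of type $e\in\mathcal E$ of an interval $(u,v)$ of $N$, and let $z$ be a $k$-copy of $\tau$. It is enough to show that the answer was positive at the stage $s$ devoted to $(u,z,v,e,k)$. By Lemma~\ref{lem:amalg}, there is $(N^*,F_s,u,v)\sim(N,F_s,u,v)$ with an exact copy $z^*$ of $\tau$ in $(u,v)$. Match the remaining names of $\Delta_s$ from $N$ into $N^*$ at a level $j\geq k$ with $\lambda_j\geq\xi_s$. Then
\[ (N_s,\Delta_s)\leq_{\xi_s}(N,\Delta_s)\leq_{\xi_s}(N^*,\Delta_s). \]
So passing to $N^*$ and freezing a name for $z^*$ was an allowed step of the required kind.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:limit}]
We build a fair chain with $N_0=L$, $\Delta_0=\emptyset$, and $\xi_s=\lambda$, in which every $\Delta_s$ is good.

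Fairness can be achieved by the following observation. If $F\subseteq N$ is good, $\bar b\in N$, and $k\in\omega$, then there are $(N',F)\sim(N,F)$ and $\bar b'\in N'$ such that $F\cup\bar b'$ is good and $(N',F,\bar b')\sim_k(N,F,\bar b)$. To see this, pass to the order given by Lemma~\ref{lem:sat} and match $\bar b$ there at level $k$. By Lemmas~\ref{lem:satcoh} and~\ref{lem:self}, adding the first entry of the matched tuple to $F$ gives a good set. Now continue by induction on the length of $\bar b$.

We also devote a stage $s$ to each triple $\bar c,\bar d,c'$ of names. Suppose that $(N_s,\bar c)\sim(N_s,\bar d)$ and $c'\notin\bar c$. The point $c'$ determines a splitting $\sigma$ of one of the intervals cut out by $\bar c$. Then $\sigma$ is also a splitting of the corresponding interval cut out by $\bar d$, and there it has the same type as $c'$. By Lemma~\ref{lem:amalg} with $F=\Delta_s$, we can pass to $N_{s+1}$ and name a point $d'$ with $(N_{s+1},\bar cc')\sim(N_{s+1},\bar dd')$. No new type of point is named, so $\Delta_{s+1}$ is good.

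By Lemma~\ref{lem:chain}, the limit $M$ satisfies $(M,\Delta_s)\sim(N_s,\Delta_s)$ for all $s$. Hence $M\sim L$, and $\sim$ has the back-and-forth property on tuples of $M$. So $M$ is $\lambda$-homogeneous.
\end{proof}

\section{Examples and the Exact Bounds}\label{sec:lower}

\subsection{Infinite Successor Ordinals}

The basic example in \cite[Section 6]{GHT} is a dense order whose points carry distinct reals, together with a dense set of unlabeled points. We use the same configuration. The change is that we code the digits of the reals at level $\beta$ while keeping the rest of the structure at a finite level. This reaches $\lambda+1$, $\lambda+2$, and $\lambda+3$.

We need two known facts about the powers $\Z^\xi$ for $\xi\geq1$. They are due to Gonzalez and Rossegger \cite{GR} and Alvir and Rossegger \cite{AR}, and both are stated in \cite[Section 7]{GHT}.
\begin{itemize}
\item For nonempty $K$ and $K'$ we have $\Z^\xi\cdot K\equiv_{2\xi}\Z^\xi\cdot K'$. If both are infinite, then $\Z^\xi\cdot K\equiv_{2\xi+1}\Z^\xi\cdot K'$.
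\item The orders of the form $\Z^\xi\cdot K$ are defined by a $\Pi_{2\xi+1}$ sentence, and in them a single $\Sigma_{2\xi}$ formula says that two points lie in the same copy of $\Z^\xi$.
\end{itemize}

\begin{lemma}\label{lem:letters}
Let $\beta$ be infinite. For $i\in\omega$ there are orders $P_i,Q_i$, a $\Pi_{\beta+1}$ sentence $\psi_i$, and a $\Sigma_\beta$ sentence $\chi_i$ with the following properties. The countable models of $\psi_i$ are exactly $P_i$ and $Q_i$. The sentence $\chi_i$ holds in $Q_i$ but not in $P_i$. For each $\gamma<\beta$, we have $P_i\equiv_\gamma Q_i$ for all large $i$.
\end{lemma}

\begin{proof}
If $\beta=2\xi+1$, take $P_i=\Z^\xi$ and $Q_i=\Z^\xi\cdot2$. Let $\psi_i$ say that the order is $\Z^\xi\cdot K$ with $1\leq|K|\leq2$, and let $\chi_i$ say that $|K|\geq2$.

If $\beta$ is a limit, do the same with $\xi=\xi_i$, where the $\xi_i$ increase to $\beta$.

If $\beta=2\xi+2$, take $P_i=\Z^\xi\cdot\Q$ and $Q_i=\Z^\xi\cdot(1+\Q)$. Let $\psi_i$ say that the order is $\Z^\xi\cdot K$ with $K$ nonempty, dense, and without a greatest element. Let $\chi_i$ say that $K$ has a least element.
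\end{proof}

\begin{theorem}\label{thm:lower}
For each infinite $\beta$ there is a satisfiable $\Pi_{\beta+1}$ sentence of linear orders all of whose models have Scott rank at least $\beta+2$.
\end{theorem}

\begin{proof}
We first work with orders in which each point has exactly one of the colors $\mathsf m,\mathsf w,\mathsf s_0,\mathsf s_1,\dots$. A \emph{marker} is a point of color $\mathsf m$. A \emph{word} is a colored order
\[ \mathsf s_0+W_0+\mathsf s_1+W_1+\mathsf s_2+\cdots, \]
where each $W_j$ consists of points of color $\mathsf w$. Let $S$ say the following of a colored order $X$.
\begin{enumerate}
\item $X$ is a sum of markers and words, indexed by a nonempty order without endpoints.
\item In each word and for each $i$, both $W_{2i}$ and $W_{2i+1}$ satisfy $\psi_i$, and exactly one satisfies $\chi_i$. The word then \emph{codes} the $r\in2^\omega$ such that $W_{2i+r(i)}\models\chi_i$ for all $i$.
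\item Distinct words code distinct reals.
\item Between any two summands there is a marker and, for each $\nu\in2^{<\omega}$, a word coding an extension of $\nu$.
\end{enumerate}
Condition (1) has finite complexity. Ignoring points of color $\mathsf w$, one says that each $\mathsf s_i$ is immediately followed by an $\mathsf s_{i+1}$, and each $\mathsf s_{i+1}$ is immediately preceded by an $\mathsf s_i$. One also says that each point of color $\mathsf w$ has a last point of another color below it, and that this point is not a marker. The summands are then indexed by the markers and the points of color $\mathsf s_0$.

Each statement $r(i)=\varepsilon$ about a word is $\Sigma_\beta$, so $S$ is $\Pi_{\beta+1}$. To get a model, label $\Q$ with $\mathsf m$ and the finite binary strings so that each label is dense, and extend the strings to pairwise distinct reals.

To remove the colors, number them, and let $X^\#$ be obtained from $X$ by replacing each point of the $k$th color with $\Q+(k+2)+\Q$. Call a point \emph{lonely} if it has no immediate successor or predecessor. An order has the form $X^\#$ exactly when the following three conditions hold, where a \emph{block} is a class of the relation of being finitely far apart.
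\begin{itemize}
\item Every block is finite.
\item Each block of size at least two is adjacent on both sides to a nonempty convex set of lonely points.
\item Each maximal convex set of lonely points has no endpoints and is adjacent to a block of size at least two.
\end{itemize}
For the converse direction, note that each such maximal set is a copy of $\Q\cong\Q+\Q$. These conditions have finite complexity. So do the formulas which recover $X$ from the blocks of size at least two. Since $\beta$ is infinite, the orders $X^\#$ with $X\models S$ are therefore the models of a $\Pi_{\beta+1}$ sentence.

Fix $X\models S$. We claim that $I^\#\equiv_\beta J^\#$ whenever $I$ and $J$ are intervals of $X$ whose endpoints are markers. Let $\gamma<\beta$ and $\bar d\in J^\#$. Choose $n$ such that $P_i\equiv_\gamma Q_i$ for all $i\geq n$, and such that $\bar d$ meets the image of each word only before its point $\mathsf s_{2n}$. Label each marker with $\mathsf m$ and each word with the first $n$ digits of its real. By (4), there is a label-preserving isomorphism between the orders of summands of $I$ and of $J$. The images of corresponding words are isomorphic up to $\mathsf s_{2n}$, and are $\equiv_\gamma$ from there on. By Lemma~\ref{lem:sum}, there is $\bar c$ with $(I^\#,\bar c)\equiv_\gamma(J^\#,\bar d)$. The claim follows by symmetry.

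Let $x$ be a marker, and let $a\in X^\#$ be the first point of the finite block in the middle of the summand replacing $x$. Suppose that the orbit of $a$ is $\Sigma_{\beta+1}$-definable. Then there is $\bar b$ such that $a\bar b\leq_\beta a'\bar b'$ implies that $a'$ is in the orbit of $a$. Choose markers $p<x<x'<q$ so close together that $\bar b$ misses $(p,x)^\#$ and $(x,q)^\#$.

Move $a$, and the entries of $\bar b$ in the summand replacing $x$, to the corresponding points of the summand replacing $x'$. Leave the other entries fixed. By the claim, the resulting tuple $a'\bar b'$ is $\equiv_\beta a\bar b$. So some automorphism of $X^\#$, and hence of $X$, takes $x$ to $x'$. But by (3) an automorphism maps each word onto itself, and by (4) there is a word between $x$ and $x'$. This is a contradiction, so $\SR(X^\#)\geq\beta+2$ by Theorem~\ref{thm:robust}.
\end{proof}

\subsection{The First Three Levels}

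These levels are exceptional because tuples in linear orders fall into only countably many $\equiv_1$-classes and $\equiv_2$-classes \cite[Section 4.1]{Mon12}. The bound $\rho(3)\leq3$ was already deduced in \cite{GHT} from a classification in \cite{GR}.

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
Let $\alpha\geq4$. Theorem~\ref{thm:main} gives $\rho(\alpha)\leq\alpha+1$. The reverse inequality follows from Theorem~\ref{thm:lower} if $\alpha$ is an infinite successor, and from Theorem~\ref{thm:old} if $\alpha$ is finite or a limit.

Now let $\beta\in\{1,2\}$, and let $T$ be a satisfiable $\Pi_{\beta+1}$ sentence. Finite orders have Scott rank $1$, so assume that $T$ has an infinite model. Apply Proposition~\ref{prop:construct} with a set $\Phi$ that also contains a formula for each of the countably many $\equiv_\beta$-classes of tuples. In the resulting model $M$, each tuple $\bar a$ satisfies a basic formula all of whose realizations are $\equiv_\beta\bar a$. A witness $\bar b$ for this basic formula verifies Theorem~\ref{thm:robust}(3), so $\SR(M)\leq\beta$. Thus $\rho(1)=\rho(2)=1$ and $\rho(3)\leq2$.

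Finally, $\omega$ has a $\Pi_3$ Scott sentence. It has no $\Pi_2$ Scott sentence, because $\omega\leq_2\Q$. Hence $\rho(3)=2$.
\end{proof}

\begin{thebibliography}{GHTM26}

\bibitem[AK00]{AK00}
C.~J. Ash and J.~F. Knight, \emph{Computable Structures and the Hyperarithmetical Hierarchy}, North-Holland, 2000.

\bibitem[AR20]{AR}
R.~Alvir and D.~Rossegger, \emph{The complexity of Scott sentences of scattered linear orders}, arXiv:1810.11423.

\bibitem[GHT24]{GHT}
D.~Gonzalez and M.~Harrison-Trainor, \emph{Scott spectral gaps are bounded for linear orderings}, arXiv:2411.12084.

\bibitem[GHTH24]{GHTH}
D.~Gonzalez, M.~Harrison-Trainor, and M.-C. Ho, \emph{Scott analysis, linear orders and almost periodic functions}, arXiv:2406.01836.

\bibitem[GHTM26]{GHTM}
D.~Gonzalez, M.~Harrison-Trainor, and A.~Montalb\'an, \emph{Boolean algebras are faithfully Borel complete}, arXiv:2612.00354.

\bibitem[GR23]{GR}
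D.~Gonzalez and D.~Rossegger, \emph{Scott sentence complexities of linear orderings}, J. Symbolic Logic, published online 2024; arXiv:2305.07126.

\bibitem[HT18]{HT18}
M.~Harrison-Trainor, \emph{Scott ranks of models of a theory}, Adv. Math. 330 (2018), 109--147.

\bibitem[HTK26]{HTK}
M.~Harrison-Trainor and J.~T. Kim, \emph{Scott spectral gaps for trees are bounded}, arXiv:2602.07166.

\bibitem[Kei73]{Kei73}
H.~J. Keisler, \emph{Forcing and the omitting types theorem}, in Studies in Model Theory, Mathematical Association of America, 1973.

\bibitem[Mon12]{Mon12}
A.~Montalb\'an, \emph{Counting the back-and-forth types}, J. Logic Comput. 22 (2012), 857--876.

\bibitem[Mon15]{Mon15}
A.~Montalb\'an, \emph{A robuster Scott rank}, Proc. Amer. Math. Soc. 143 (2015), 5427--5436.

\bibitem[Mon]{MBook}
A.~Montalb\'an, \emph{Computable Structure Theory: Beyond the Arithmetic}, book draft.

\bibitem[Sco65]{Sco65}
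D.~Scott, \emph{Logic with denumerably long formulas and finite strings of quantifiers}, in The Theory of Models, North-Holland, 1965, 329--341.

\bibitem[Tar56]{Tar56}
A.~Tarski, \emph{Ordinal Algebras}, North-Holland, 1956.

\end{thebibliography}

\end{document}
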